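\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Linear}{\textsf{Linear}}
\newcommand{\Scan}{\textsf{Scan}}
\newcommand{\MSP}{\textsf{MSP}}
\newcommand{\SMSP}{\textsf{SMSP}}

\title{A Short Proof that the Submodular Secretary Problem Goes Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman and Zenklusen showed that an $\alpha$-competitive algorithm for the
matroid secretary problem (\MSP) can be used as a black box to obtain a
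$24\alpha(3\alpha+1)$-competitive algorithm for the submodular matroid
secretary problem (\SMSP) over the same matroid. Their analysis relies on a
convolution of the objective with a random linear function, a potential
function, a charging scheme and a sequence of matroid exchanges.

We give a short proof that uses none of these tools. It covers all
non-negative submodular objectives, monotone or not, and it gives the slightly
better ratio $12\alpha(4\alpha+1)$. The matroid enters only through the
optimality of the greedy algorithm for linear weights, and the cost of
non-linearity is read off from a telescoping sum.
\end{abstract}

\section{Introduction}

In a secretary problem the elements of a ground set are revealed in uniformly
random order, and each must be accepted or rejected for good before the next
one is seen. The classical version asks for a single element~\cite{D63}. In
the \emph{matroid secretary problem} (\MSP) of Babaioff, Immorlica and
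Kleinberg~\cite{BIK07}, the accepted elements must be independent in a matroid,
and their total weight is to be maximized. Replacing the total weight by a
non-negative submodular function gives the \emph{submodular matroid secretary
problem} (\SMSP), which models valuations with diminishing returns.

The first constant-competitive algorithms for {\SMSP} were designed for one
class of matroids at a time~\cite{BHZ13,GRST10,MTW13}. Feldman and
Zenklusen~\cite{FZ18} then gave a black-box reduction from {\SMSP} to {\MSP}
that works for every matroid. This reduction has recently gained in importance.
Singla~\cite{S26} proved that {\MSP} has a constant-competitive algorithm on
all matroids, Huang~\cite{H26} reached the optimal ratio $e$, and the reduction
turns both results into constant-competitive algorithms for {\SMSP}
(see~\cite{S26,ABHHMS26}). The algorithm behind the reduction is easy to state,
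but its analysis is long. The purpose of this paper is to give an analysis
that is about as simple as the algorithm.

\subsection{Our Results}

We prove the main theorem of~\cite{FZ18}, with a somewhat smaller constant.

\begin{theorem}\label{thm:main}
Let {\Linear} be any algorithm for {\MSP}, and let $\alpha\ge1$. There is an
algorithm for {\SMSP}, using {\Linear} as a black box, that has competitive
ratio at most
\[
  12\alpha(4\alpha+1)\;\le\;24\alpha(3\alpha+1)
\]
on every matroid on which {\Linear} is $\alpha$-competitive.
\end{theorem}

The objective need not be monotone, and need not vanish on the empty set. The
reduction adds polynomial running time and queries only elements that have
arrived.

Up to presentation, the algorithm is that of~\cite{FZ18}. It runs the
submodular greedy algorithm on a sample and passes the resulting marginal
values to {\Linear} as weights. Our contribution is the analysis. We record a
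greedy marginal value for \emph{every} element, including those that the greedy
algorithm is not allowed to take. This defines one linear function $g$ for
which the greedy solution is an exact optimum of the sample. It can therefore
be compared at no cost with the optimum of a smaller set, and with the optimum
of a larger set. The following table shows what becomes of each part of the
original proof.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{3.7cm}|p{5.9cm}|p{5.2cm}|}
\hline
Step & Proof in~\cite{FZ18} & Proof here\\
\hline
The greedy solution of the sample is good
& A sequence of matroid exchanges, then two sampling lemmata
& Optimality for $g$, then one sampling lemma (Lemma~\ref{lem:first})\\
\hline
{\Linear} is offered a heavy independent set
& An auxiliary independent set maintained by exchanges, and charges bounded by
geometric random variables
& Optimality for $g$ again (Lemma~\ref{lem:second})\\
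\hline
Large weight implies large value
& The convolution $f_w$, its submodularity and further properties, and a
potential function built from it
& A telescoping sum for $f$ itself (Lemma~\ref{lem:third})\\
\hline
\end{tabular}
\end{center}

\noindent
The passage from the online algorithm to an offline process, treated in the
appendices of~\cite{FZ18}, takes two short observations. The only result that
we use without proof is the optimality of the greedy algorithm for linear
weights over a matroid.

\subsection{Further Related Work}

Feldman, Svensson and Zenklusen~\cite{FSZ18} extended the reduction to
intersections of $k$ matroids, with ratio $128k^2\alpha^2$. Their proof also
uses the convolution. Joyce~\cite{J26} analyzed the reduction for monotone
objectives when {\Linear} is one particular algorithm whose output distribution
is known exactly, and obtained the ratio $8.699$. Abdi et al.~\cite{ABHM26}
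report the ratios $e$ for monotone objectives and about $3.56$ for general
objectives, on every matroid. Thus the mere existence of an algorithm with the
ratio of Theorem~\ref{thm:main} can now be deduced from stronger results. Any
such deduction, however, includes a proof of the matroid secretary conjecture.
Our subject is the reduction itself, for an arbitrary black box.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation and recalls two standard lemmata.
Section~\ref{sec:algorithm} describes the algorithm and the earlier ideas on
which we draw. Section~\ref{sec:analysis} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problems and Standard Notation}

We write $S+u$ for $S\cup\{u\}$ and $f(u\mid S)$ for $f(S+u)-f(S)$. For a vector
$x\in\mathbb{R}^E$ we let $x(S)=\sum_{u\in S}x(u)$. A set function $f$ is
\emph{submodular} if $f(u\mid S)\ge f(u\mid T)$ whenever $S\subseteq T$ and
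$u\notin T$.

In {\SMSP} there are a matroid $\cM=(E,\cI)$ and a submodular function
$f\colon2^E\to\mathbb{R}_{\ge0}$. The algorithm knows $n=|E|$, and may query
the value and the independence of any set of elements that have arrived. Let
$\OPT$ be a fixed independent set maximizing $f$. The algorithm is
\emph{$\alpha$-competitive} on $\cM$ if, for every $f$, it accepts an
independent set $A$ with $\E[f(A)]\ge f(\OPT)/\alpha$. The problem {\MSP} is
the special case $f(S)=w(S)$ with $w\in\mathbb{R}_{\ge0}^E$.

\subsection{Known Lemmata}

The first lemma is the textbook theorem on the greedy algorithm for matroids
(see, for example, \cite[Chapter~40]{S03}).

\begin{lemma}\label{lem:greedy}
Let $g\in\mathbb{R}_{\ge0}^E$ and $S\subseteq E$. Go through $S$ in any order
of non-increasing weight $g$, and keep each element of positive weight that
forms an independent set together with the elements kept so far. Equivalently,
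keep each element of positive weight that is not spanned by the earlier
elements of $S$. The result is a maximum weight independent subset of $S$.
\end{lemma}

The second lemma takes the place of monotonicity. We include its standard
proof.

\begin{lemma}[Buchbinder et al.~\cite{BFNS14}]\label{lem:sampling}
Let $f$ be non-negative and submodular, let $X\subseteq E$ be fixed, and let
$S$ be a random set with $\Pr[u\in S]\le q$ for all $u\in E$. Then
$\E[f(X\cup S)]\ge(1-q)f(X)$.
\end{lemma}
\begin{proof}
List $E$ as $u_1,\dots,u_n$ so that $q_i=\Pr[u_i\in S]$ is non-increasing. Let
$q_{n+1}=0$ and $X_i=X\cup\{u_1,\dots,u_i\}$. Adding the elements of $S$ to $X$
in this order, we get from submodularity that
\[
  \E[f(X\cup S)]\ge f(X)+\sum_{i=1}^n q_i\bigl(f(X_i)-f(X_{i-1})\bigr)
  =(1-q_1)f(X)+\sum_{i=1}^n(q_i-q_{i+1})f(X_i)\enspace.
\]
The last sum is non-negative, and $q_1\le q$.
\end{proof}

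\section{Algorithm}\label{sec:algorithm}

The weights are computed from a sample $L\subseteq E$ by the procedure {\Scan},
given as Algorithm~\ref{alg:scan}. It is the submodular greedy algorithm,
except that only elements of $L$ may enter the solution $M$. The set $C$
collects the \emph{candidates}, the elements that would enter $M$ if they
belonged to $L$. Ties are broken by a fixed order on $E$ that does not depend
on the arrival order.\footnote{If the elements have no identifiers, rank the
$i$-th arrival by $\tau(i)$, where $\tau$ is a private uniformly random
permutation. The resulting order on $E$ is independent of the arrival order,
and we condition on it throughout.}

\begin{algorithm}[ht]
\caption{\Scan$(S)$, for $L\subseteq S\subseteq E$}\label{alg:scan}
\DontPrintSemicolon
Start with $M=C=\varnothing$.\;
\While{$S$ has an unscanned element}{
  Scan the unscanned element $u\in S$ with the largest $f(u\mid M)$.\;
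  Set $g(u)\gets\max\{f(u\mid M),0\}$.\;
  \If{$g(u)>0$ and $M+u\in\cI$}{
    Put $u$ in $C$. If $u\in L$, put it in $M$ as well.\;
  }
}
\end{algorithm}

The reduction is Algorithm~\ref{alg:online}, which has a parameter $p\in(0,1)$.
It mixes the sample back into the input of {\Linear} with weight zero, so that
{\Linear} runs on the whole matroid $\cM$. We denote by $Q$ the set selected by
{\Linear}, and by $A$ the set accepted by Algorithm~\ref{alg:online}. Since
$A\subseteq Q$, the set $A$ is independent.

\begin{algorithm}[ht]
\caption{\textsf{Online}$(p)$}\label{alg:online}
\DontPrintSemicolon
Choose a uniformly random subset $J\subseteq\{1,\dots,n\}$, and set
$R\gets\varnothing$.\;
Reject the first $|J|$ arrivals, and call their set $L$.\;
\For{$i=1,\dots,n$}{
  \eIf{$i\in J$}{
    Pass the next element $u$ of $L$, in order of arrival, to {\Linear} with
    weight $w(u)=0$.\;
  }{
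    Wait for the next arrival $u$, and put it in $R$ with probability $p$.\;
    Run \Scan$(L+u)$. Set $w(u)\gets g(u)$ if $u\in C\cap R$, and
    $w(u)\gets0$ otherwise.\;
    Pass $u$ to {\Linear} with weight $w(u)$. Accept $u$ if {\Linear} selects
    it and $w(u)>0$.\;
  }
}
\end{algorithm}

The \emph{type} of an element records whether it ends up in $L$, in $R$, or in
neither set.

\begin{observation}\label{obs:types}
The types are independent, with $\Pr[u\in L]=1/2$ and $\Pr[u\in R]=p/2$.
Conditioned on all the types, {\Linear} receives $E$ in uniformly random order.
\end{observation}
\begin{proof}
Let $\sigma(i)$ be the $i$-th element passed to {\Linear}. For each fixed $J$,
the order $\sigma$ is a fixed rearrangement of the arrival order. Hence
$\sigma$ is uniformly random and independent of $J$. Given $\sigma$, the set
$L=\sigma(J)$ is therefore a uniformly random subset of $E$, and each other
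element joins $R$ independently with probability $p$. This distribution of
$(L,R)$ is the same for all $\sigma$.
\end{proof}

From now on, $g$, $C$ and $M$ refer to the outcome of the single offline run
\Scan$(E)$. Thus $M=C\cap L$, and we define $N=C\cap R$.

\begin{observation}\label{obs:weights}
We have $w(u)=g(u)$ for $u\in N$, and $w(u)=0$ otherwise. In particular, $w$ is
determined by the types, $A=Q\cap N$, and $g(A)=w(Q)$.
\end{observation}
\begin{proof}
Let $u\notin L$, and delete from \Scan$(E)$ the steps that scan elements
outside $L+u$. These steps do not change $M$, and each remaining step scans the
best unscanned element of $L+u$. What remains is therefore \Scan$(L+u)$. So the
two runs agree on $g(u)$ and on whether $u$ is a candidate.
\end{proof}

The weights, the parameter $p$ and the replay of the sample are due to Feldman
and Zenklusen~\cite{FZ18}, who build on Ma, Tang and Wang~\cite{MTW13}. We also
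keep the plan of~\cite{FZ18}, which sets a gain of order $p/\alpha$ against a
loss of order $p^2$ and handles non-monotonicity by Lemma~\ref{lem:sampling}.
Revealing a sample in greedy order, as we do in
Observation~\ref{obs:predictable}, is a standard
device~\cite{KKT95,KP09,MTW13}. Each of our three stages has earlier relatives
as well. The bound of the first stage is known with $8$ in place of
$6$~\cite{FZ18}, and even with $4$~\cite{FHK17}; we settle for $6$ because of
its short proof. The second stage looks at the elements not spanned by the
earlier elements of two random sets. Such elements also appear in a pairing
argument of Joyce~\cite{J26}. The identity of the third stage is a summed form
of a potential argument used for monotone objectives in~\cite{MTW13,J26}. The
point here is that it yields a linear lower bound on $f$ that holds for all
subsets of $N$ at once, so it can handle an arbitrary black box and a
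non-monotone objective without any convolution.

\section{Analysis of Algorithm~\ref{alg:online}}\label{sec:analysis}

The analysis has three stages. We show that $f(M)$ is large, that $g(A)$ is
large compared with $g(M)$, and that $f(A)$ is not much smaller than $g(A)$,
all in expectation. Let $\lambda=p/(1+p)$.

For $S\subseteq E$, let $S_u$ be the set of elements of $S$ that \Scan$(E)$
scans before $u$. By telescoping,
\begin{equation}\label{eq:telescope}
  f(S)=f(\varnothing)+\sum_{u\in S}f(u\mid S_u)\enspace,
  \qquad\text{and in particular}\qquad
  f(M)=f(\varnothing)+g(M)\enspace.
\end{equation}
If $v$ is scanned after $u$, then
$f(v\mid M_v)\le f(v\mid M_u)\le f(u\mid M_u)$, by submodularity and the choice
of $u$. So $g$ is non-increasing along the scan, and Lemma~\ref{lem:greedy}
applies to the scan order. For $S=L$ it produces exactly the set $M$. Hence
\begin{equation}\label{eq:optimal}
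  \text{$M$ is an independent subset of $L$ of maximum weight with respect
  to $g$.}
\end{equation}

The \emph{history} of $u$ is the list of elements scanned before $u$, together
with their types. It determines $g(u)$ and whether $u\in C$. Call a random
vector $x\in\mathbb{R}^E$ \emph{predictable} if each $x(u)$ is a function of
the history of $u$.

\begin{observation}\label{obs:predictable}
Every predictable vector $x$ satisfies
\[
  \E[x(L)]=\tfrac12\,\E[x(E)]
  \qquad\text{and}\qquad
  \E[x(R)]=p\,\E[x(L)]=\lambda\,\E[x(L\cup R)]\enspace.
\]
\end{observation}
\begin{proof}
The scan does not look at the type of $u$ before it reaches $u$. So the history
of $u$, and with it $x(u)$, is a function of the types of the other elements,
and is independent of the type of $u$. Summing over $u$ gives
$\E[x(L)]=\frac12\E[x(E)]$ and $\E[x(R)]=\frac p2\E[x(E)]$. The rest follows
since $L$ and $R$ are disjoint.
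\end{proof}

\subsection{First Stage}

We first compare $M$ with the part of $\OPT$ that lies in the sample.

\begin{lemma}\label{lem:first}
$\E[f(M)]\ge f(\OPT)/6$.
\end{lemma}
\begin{proof}
Observation~\ref{obs:predictable} for the vector $g\cdot\mathbf{1}_{\OPT}$,
followed by~\eqref{eq:optimal} and~\eqref{eq:telescope}, gives
\[
  \E[g(\OPT)]=2\,\E[g(\OPT\cap L)]\le2\,\E[g(M)]\le2\,\E[f(M)]\enspace.
\]
We have $g\ge0$, and $f(u\mid M)\le f(u\mid M_u)\le g(u)$ for $u\notin M$. So
$f(\OPT\cup M)\le f(M)+g(\OPT)$ by submodularity. Since $M\subseteq L$ contains
each element with probability at most $1/2$, Lemma~\ref{lem:sampling} yields
\[
  \tfrac12f(\OPT)\le\E[f(\OPT\cup M)]\le\E[f(M)]+\E[g(\OPT)]
  \le3\,\E[f(M)]\enspace.\qedhere
\]
\end{proof}

\subsection{Second Stage}

Next we compare $M$ with the heaviest independent subset of $L\cup R$.

\begin{lemma}\label{lem:second}
$\E[g(A)]\ge\frac\lambda\alpha\,\E[g(M)]$.
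\end{lemma}
\begin{proof}
Let $D$ be the set of elements $u\in E$ that have $g(u)>0$ and are not spanned
by $(L\cup R)_u$. By Lemma~\ref{lem:greedy}, $D\cap(L\cup R)$ is a maximum
weight independent subset of $L\cup R$, so its weight is at least $g(M)$. As
$g\cdot\mathbf{1}_D$ is predictable,
\[
  \E[g(D\cap R)]=\lambda\,\E[g(D\cap(L\cup R))]\ge\lambda\,\E[g(M)]\enspace.
\]
An element $u\in D$ is not spanned by the independent set
$M_u\subseteq(L\cup R)_u$, so it is a candidate. Thus $D\cap R$ is an
independent subset of $N$. Now condition on the types. By
Observations~\ref{obs:types} and~\ref{obs:weights}, {\Linear} faces an instance
of {\MSP} over $\cM$ with fixed weights $w$, and therefore
\[
  \E[g(A)\mid L,R]=\E[w(Q)\mid L,R]\ge\frac{w(D\cap R)}{\alpha}
  =\frac{g(D\cap R)}{\alpha}\enspace.
\]
Taking expectations completes the proof.
\end{proof}

\subsection{Third Stage}

It remains to pass from $g$ back to $f$. Let $U=M\cup N=C\cap(L\cup R)$, and
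define the \emph{loss} of a candidate $u$ as
\[
  d(u)=g(u)-f(u\mid U_u)=f(u\mid M_u)-f(u\mid U_u)\enspace.
\]
For $u\notin C$ let $d(u)=0$. The vector $d$ is predictable, and it is
non-negative by submodularity. Since $A\subseteq N\subseteq U$,
equation~\eqref{eq:telescope} and submodularity show that, whatever {\Linear}
selects,
\begin{equation}\label{eq:linear}
  f(A)\ge f(\varnothing)+\sum_{u\in A}f(u\mid U_u)
  =f(\varnothing)+g(A)-d(A)\enspace.
\end{equation}
Moreover $d(A)\le d(N)$, and the latter quantity does not depend on {\Linear}.

\begin{lemma}\label{lem:third}
$\E[d(N)]\le2p\lambda\,\E[f(M)]$.
\end{lemma}
\begin{proof}
By~\eqref{eq:telescope}, the losses telescope over $U$:
\[
  d(U)=g(N)+g(M)-\bigl(f(U)-f(\varnothing)\bigr)=g(N)+f(M)-f(U)\enspace.
\]
Observation~\ref{obs:predictable} for $g\cdot\mathbf{1}_C$ gives
$\E[g(N)]=p\,\E[g(M)]\le p\,\E[f(M)]$. Conditioned on $L$, the set $M$ is fixed
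and $N\subseteq R$ contains each element with probability at most $p$. So
Lemma~\ref{lem:sampling} gives $\E[f(M)-f(U)]\le p\,\E[f(M)]$. Hence
$\E[d(U)]\le2p\,\E[f(M)]$. Finally, $\E[d(N)]=\lambda\,\E[d(U)]$ by
Observation~\ref{obs:predictable} for $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inequality~\eqref{eq:linear} and Lemmata~\ref{lem:second} and~\ref{lem:third}
give
\[
  \E[f(A)]\ge f(\varnothing)+\frac\lambda\alpha\,\E[g(M)]-2p\lambda\,\E[f(M)]
  \ge\lambda\Bigl(\frac1\alpha-2p\Bigr)\E[f(M)]\enspace,
\]
where the second step uses~\eqref{eq:telescope}, $f(\varnothing)\ge0$ and
$\lambda/\alpha\le1$. Take $p=1/(4\alpha)$, so that $\lambda=1/(4\alpha+1)$. By
Lemma~\ref{lem:first},
\[
  \E[f(A)]\ge\frac1{4\alpha+1}\cdot\frac1{2\alpha}\cdot\frac{f(\OPT)}6
  =\frac{f(\OPT)}{12\alpha(4\alpha+1)}\enspace.\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{Remark:} The two refinements that~\cite{FZ18} gives for
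non-monotone objectives follow from the same computation.

First, suppose that {\Linear} selects each element with probability at most
$q$, where $q\ge1/\alpha$. Since the types determine $d$ and $N$, we may use
$\E[d(A)]\le q\,\E[d(N)]$ in~\eqref{eq:linear}. The choice $p=1/(4q\alpha)$ then
gives the ratio $12\alpha(4q\alpha+1)$.

Second, suppose instead that {\Linear} outputs a uniformly random one of $k$
random independent sets $P_1,\dots,P_k$, whose union has expected weight at
least a $1/\alpha$ fraction of the optimum. The bound on $\E[f(A)]$ did not use
the independence of $Q$, so it holds with $\bigcup_iP_i$ in place of $Q$. A
non-negative submodular function is subadditive, so
$\sum_if(P_i\cap N)\ge f(\bigcup_iP_i\cap N)$. The ratio is therefore at most
$12k\alpha(4\alpha+1)$.

\end{document}
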